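\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\def\Bscr{\mathcal B}\def\Cscr{\mathcal C}\def\Dscr{\mathcal D}
\def\Escr{\mathcal E}\def\Hscr{\mathcal H}\def\Lscr{\mathcal L}
\def\Mscr{\mathcal M}\def\Nscr{\mathcal N}\def\Oscr{\mathcal O}
\def\Rscr{\mathcal R}\def\Tscr{\mathcal T}\def\Wscr{\mathcal W}
\def\Xscr{\mathcal X}\def\Zscr{\mathcal Z}
\def\Aff{\mathbb A}\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\la{\langle}\def\ra{\rangle}\def\ii{\mathrm i}\def\ee{\mathbf e}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
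\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title[Perverse schobers on the compactified SKMS]{Perverse schobers on compactified stringy K\"ahler moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
\v{S}penko and Van den Bergh extended the local system of window categories of a quasi-symmetric representation to a perverse schober on a torus, which partially compactifies the stringy K\"ahler moduli space (SKMS). We extend it to a full compactification, namely to any smooth toric variety or stack whose fan is adapted to the discriminant. The categories may be taken to be smooth, and proper over the ring of invariants. The extension exists more generally for every smooth quasi-symmetric $G$-variety with a good quotient. To define perverse schobers in this situation we generalize the Kapranov--Schechtman description of perverse sheaves to compactified toric arrangements.
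\end{abstract}
\maketitle

\section{Introduction}
A perverse schober is a categorified perverse sheaf \cite{KS14}. On a dense open set it is a local system of triangulated categories. Along the complement it carries further categories, in the role of vanishing cycles, which account for the monodromy. One usually makes this precise by starting from a description of perverse sheaves in terms of linear algebra and replacing vector spaces by categories. For a complexified real hyperplane arrangement $\Hscr$ such a description was found by Kapranov and Schechtman \cite{KS16}, and it leads to the \emph{$\Hscr$-schobers} of \cite{BKS}.

\medskip

Let $X$ be a representation of a connected reductive group $G$ which is \emph{quasi-symmetric}, meaning that its weights on each line through the origin add up to zero. Halpern-Leistner and Sam \cite{HLS} showed that certain \emph{window} subcategories of $D^b(X/G)$ form a local system on the \emph{stringy K\"ahler moduli space} (SKMS). This space is the complement of a toric arrangement, the discriminant, in the torus $\TT=X(G)_\CC/X(G)$. \v{S}penko and Van den Bergh \cite[Theorem 1.2]{SVdB19} extended the local system to a perverse schober on the partial compactification $\TT$. They later related it to the GKZ system when $G$ is a torus \cite{SVdB20}.

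The torus $\TT$ omits the large radius limits, which are the points corresponding to the GIT quotients of $X$. These lie on the boundary of a toric compactification. Horja and Katzarkov \cite[\S5]{HK} expect, for toric quotients, that there are monodromy functors and semi-orthogonal decompositions attached to all toric strata of the compactified moduli space.

In dimension one the boundary consists of isolated points, and one has to write the monodromy around each of them as a spherical twist. This is always possible by a theorem of Segal \cite{Seg}. For twists by line bundles there are geometric realizations, by divisors or by square root stacks \cite{BD}. Perverse schobers on $\PP^1$ were constructed for Calabi--Yau hypersurfaces in \cite{KO}, following work of Donovan on flops \cite{Don}. In higher dimension the boundary divisors meet each other and they meet the discriminant, so they cannot be treated one at a time.

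\begin{example}
Let $G=G_m^2$ act with weights $\pm(1,0),\pm(0,1),\pm(1,1)$. The SKMS is the complement in $(\CC^\ast)^2$ of the curves $z_1=1$, $z_2=1$ and $z_1=z_2$. The GIT fan compactifies $(\CC^\ast)^2$ to the del Pezzo surface of degree six. The boundary is a hexagon whose corners correspond to the six GIT quotients, and each of the three curves meets two opposite sides.
\end{example}

We call a smooth toric compactification $\PP$ of $\TT$ \emph{adapted} if no cone of its fan is cut by a linear hyperplane parallel to the discriminant (see \S\ref{sec:adapted}). We allow $\PP$ to be a stack. Every toric compactification of $\TT$ is dominated by an adapted one which is a smooth projective variety.

We will not need $X$ to be linear. It may be any smooth $G$-variety with a good quotient whose tangent spaces are quasi-symmetric, and $X(G)$ may be replaced by any lattice of equivariant line bundles (see \S\ref{sec:skms}). Our main result is as follows.

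\begin{theorem}\label{th:main}
Let $X$ be a quasi-symmetric $G$-variety and let $\PP$ be an adapted compactification of its SKMS. The local system of window categories extends to a perverse schober on all of $\PP$, each category of which has a finite semi-orthogonal decomposition into window categories.

In the setting of \cite{SVdB19} this schober restricts on $\TT$ to the one constructed there, and all its categories are smooth, and proper over $k[X]^G$.
\end{theorem}

The detailed statement is Proposition \ref{prop:main}. The notion of perverse schober on $\PP$ is obtained by categorifying Theorem \ref{th:perv}, which describes the perverse sheaves on $\PP$ that are singular along the boundary and the discriminant. Without the boundary this is the theorem of Kapranov and Schechtman. Without the discriminant, descriptions of a different shape were given by Dupont \cite{Dup} and Guminov \cite{Gum}.

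As for perverse sheaves, the extension over the boundary is not unique, and we also construct two variants. The first involves no choices and, for representations, categorifies the direct image under $\TT\hookrightarrow\PP$. The second exists when $X$ is affine and the boundary has a suitable orbifold structure. It consists of admissible subcategories of the derived categories of smooth root stacks over the semi-stable loci (Proposition \ref{prop:root}).

\medskip

The proof has two parts. We first show that the nearby cycles along a boundary stratum are the windows of the corresponding semi-stable locus. We then tensor these with the derived categories of a nested system of toric stacks, one for each stratum, which supply the normal directions. The use of $\Aff^1/G_m$ with a shifted grading comes from \cite{Seg} and \cite{GHM}. To obtain proper categories the normal directions have to be compactified for all strata at once, and we do this by means of a single auxiliary GIT problem.

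\medskip

Two restrictions remain. We do not remove quasi-symmetry: without it the discriminant is in general not an arrangement and our methods do not apply. Also, if the natural fan is not simplicial, then we work on its Cox stack or on any simplicial subdivision, and not on the singular toric variety itself.

\section{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic zero. Triangulated categories are $k$-linear, DG-enhanced and idempotent complete. Subcategories are thick, and ``generated'' means classically generated. A subcategory is \emph{admissible} if its inclusion has both adjoints, which we call the left and right projection. In a semi-orthogonal decomposition $\la\Cscr_1,\Cscr_2\ra$ we have $\Cscr_1=\Cscr_2^\perp$. We write $D^b(\Xscr)$ for the bounded derived category of coherent sheaves on a stack $\Xscr$, and $X/G$ for the quotient stack.

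For a connected reductive group we fix a maximal torus $T$ and a Borel subgroup $B\supset T$ whose roots are negative. We write $\Wscr$ for the Weyl group, $\rho$ for half the sum of the positive roots, $X(T)$ and $Y(T)$ for the characters and cocharacters, and $V(\chi)$ for the irreducible representation with highest weight $\chi$. If some $w(\chi+\rho)-\rho$ with $w\in\Wscr$ is dominant, it is denoted by $\chi^+$.

Data attached to the (relatively open) faces of an arrangement will be indexed by points. We write $x\le y$ if the face of $x$ is in the closure of the face of $y$. The letter $\kappa$ always denotes a sufficiently small positive number, so that $x\le x+\kappa w$ for every vector $w$. The standard basis of $\RR^I$ is $(\ee_i)_i$, and $\ii=\sqrt{-1}$. Perverse sheaves have rational coefficients, and we suppress the usual shifts and orientation twists.

\section{Perverse schobers on compactified toric arrangements}
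\subsection{Hyperplane arrangements}
Let $\Hscr$ be a locally finite arrangement of affine hyperplanes in a real vector space $V$. An \emph{$\Hscr$-diagram} consists of finite dimensional vector spaces $E_x$, depending only on the face of $x\in V$, and maps $\gamma_{xy}:E_x\to E_y$, $\delta_{yx}:E_y\to E_x$ for $x\le y$. These are compatible with composition and satisfy:
\begin{enumerate}
\item[(m)] $\gamma_{xy}\delta_{yx}=\id$. Hence $\phi_{y_1y_2}:=\gamma_{xy_2}\delta_{y_1x}$ does not depend on $x\le y_1,y_2$.
\item[(i)] $\phi_{y_1y_2}$ is invertible if the faces of $y_1,y_2$ have the same affine span and a common facet.
\item[(t)] $\phi_{y_2y_3}\phi_{y_1y_2}=\phi_{y_1y_3}$ if $y_2\in[y_1,y_3]$ and $x\le y_1,y_2,y_3$ for some $x$.
\end{enumerate}
\begin{theorem}[{\cite[Theorem 9.10]{KS16}}]\label{th:KS}
Perverse sheaves on $V_\CC$ which are smooth along the strata of $\Hscr_\CC$ form a category equivalent to that of $\Hscr$-diagrams.
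\end{theorem}
In an \emph{$\Hscr$-schober} \cite{BKS}, \cite[\S3]{SVdB19} the $E_x$ become triangulated categories $\Escr_x$, the $\delta_{yx}$ become exact functors, and $\gamma_{xy}$ is right adjoint to $\delta_{yx}$. The axioms (M) and (T) ask that the unit, respectively the counit, give the isomorphisms in (m) and (t). The axiom (I) asks that the functors in (i) are equivalences. Equivariance under a group of affine symmetries of $\Hscr$ is understood as in \cite[\S3.3]{SVdB19}.

\subsection{Window families}
All our $\Hscr$-schobers will be of the following kind.
\begin{definition}
A \emph{window family} for $\Hscr$ in a category $\Cscr$ is a family of admissible subcategories $(\Escr_x)_{x\in V}$ with $\Escr_y\subset\Escr_x$ for $x\le y$, such that for all $x,w\in V$ and $t>0$
\begin{equation}\label{eq:window}
\Dscr_{x,w}:=\Escr_x\cap\Escr_{x+\kappa w}^\perp=\Escr_x\cap{}^\perp\Escr_{x-\kappa w}\subset\Escr_{x+tw}^\perp.
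\end{equation}
\end{definition}
The next lemma is the formal part of the argument in \cite[\S5]{SVdB19}.
\begin{lemma}\label{lem:formal}
A window family, with the inclusions as $\delta$'s, is an $\Hscr$-schober. The subcategories $\Escr_{x\pm\kappa w}\subset\Escr_x$ form a mutation spherical pair, that is,
\[
\Escr_x=\la\Dscr_{x,w},\Escr_{x+\kappa w}\ra=\la\Escr_{x+\kappa w},\Dscr_{x,-w}\ra=\la\Dscr_{x,-w},\Escr_{x-\kappa w}\ra=\la\Escr_{x-\kappa w},\Dscr_{x,w}\ra.
\]
\end{lemma}
\begin{proof}
The decompositions follow from \eqref{eq:window} and admissibility. They identify both $\Escr_{x\pm\kappa w}$ with $\Escr_x/\Dscr_{x,w}$, which gives (I). Axiom (M) is clear.

For (T) let $F\in\Escr_{y_1}$ and $w=y_2-y_1$. Move from $y_1$ to $y_2$, and apply $\gamma_{x,x+\kappa w}$ at each of the finitely many $x\in[y_1,y_2)$ where it is not the identity. This yields $F'\to F$ with $F'\in\Escr_{y_2}$, whose cone is an iterated extension of objects of the $\Dscr_{x,w}$. By \eqref{eq:window} the cone is in $\Escr_{y_2}^\perp$, so that $F'=\phi_{y_1y_2}F$. It is also in $\Escr_{y_3}^\perp$, which is (T).
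\end{proof}

\subsection{Adapted compactifications}\label{sec:adapted}
Let $L$ be a lattice, $V=L_\RR$ and $\TT=V_\CC/L$. We identify $\TT$ with $L\otimes\CC^\ast$ via $\xi\mapsto e^{2\pi\ii\xi}$. Let $\Hscr$ consist of finitely many $L$-orbits of hyperplanes $\{\lambda=\text{const}\}$ with $0\ne\lambda\in L^\ast$. We call the forms $\pm\lambda$ the \emph{normals} of $\Hscr$.

Let $v_1,\dots,v_m\in L$ and let $\Sigma$ be a simplicial complex on $\{1,\dots,m\}$, such that for each $I\in\Sigma$ the vectors $(v_i)_{i\in I}$ lie in an open half space. The stacks
\[
\PP_I=(\CC^I\times\TT)/(\CC^\ast)^I,\qquad t\cdot(z,\theta)=\Bigl(tz,\theta\prod\nolimits_iv_i(t_i)^{-1}\Bigr),
\]
glue to a smooth toric stack $\PP$ with $\PP_\emptyset=\TT$ and $\PP_I\cap\PP_J=\PP_{I\cap J}$.
\begin{definition}
$\PP$ is \emph{adapted} to $\Hscr$ if for no $I\in\Sigma$ there is a normal which takes both a positive and a negative value on $(v_i)_{i\in I}$.
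\end{definition}
Any complete simplicial fan refining the central arrangement $\{\lambda=0\}_\lambda$, with any choice of lattice points $v_i$ on its rays, gives an adapted compact orbifold. This is a manifold if the fan is smooth and the $v_i$ are primitive. One may also take a non-simplicial fan refining the central arrangement, and let $\Sigma$ consist of the sets of rays lying in a common cone. This gives the Cox stack.

From now on $\PP$ is adapted. We stratify it by the components of the boundary and the closures of the images of the hyperplanes of $\Hscr_\CC$, and we write $\Perv(\PP,\Hscr)$ for the corresponding category of perverse sheaves. For $I\in\Sigma$ we use the following notation.
\begin{itemize}
\item $v_I=\sum_{i\in I}v_i$, and $\Hscr_I\subset\Hscr$ consists of the hyperplanes parallel to $v_I$. By adaptedness these are parallel to every $v_i$, $i\in I$.
\item $V^I=\RR^I\times V$. The arrangement $\Hscr^I$ in $V^I$ is the product of the coordinate arrangement and $\Hscr_I$.
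\item $L_I$ is the abelian group obtained from $L$ by adjoining a square root $g_i$ of $v_i$ for each $i\in I$. It acts on $(V^I,\Hscr^I)$: the subgroup $L$ translates $V$, and $g_i$ changes the sign of the coordinate $x_i$ and translates $V$ by $v_i/2$.
\end{itemize}
For $I\subset J$ we embed $V^I$ in $V^J$ by setting the new coordinates equal to $1$. We let $V^{IJ}\subset V^I$ be the complement of the hyperplanes coming from $\Hscr_I\setminus\Hscr_J$. Note that $x\pm\kappa v_J\in V^{IJ}$ for every $x\in V^I$. Finally, given an $\Hscr^I$-diagram and $x\in V^I$ with $x_i=0$, we put
\[
p_i^\pm=\delta_{x\pm\ee_i,x}\,\gamma_{x,x\pm\ee_i}:E_x\to E_x.
\]
For such $x$ the point $g_ix$ lies in the face of $x$.

\subsection{Definitions}
The following theorem is proved in Appendix \ref{app:perv}.
\begin{theorem}\label{th:perv}
$\Perv(\PP,\Hscr)$ is equivalent to the category of systems consisting of $L_I$-equivariant $\Hscr^I$-diagrams $E^I$ for $I\in\Sigma$, and maps $r_{IJ}:E^I_x\to E^J_x$ for $I\subset J$, $x\in V^I$, with the following properties. The $r_{IJ}$ commute with the $\delta$'s and with $L_I$, we have $r_{II}=\id$ and $r_{JK}r_{IJ}=r_{IK}$, and moreover:
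\begin{enumerate}
\item[(e)] Over $V^{IJ}$ the maps $r_{IJ}$ are bijective and commute with the $\gamma$'s.
\item[(n)] $r_{IJ}\,\delta_{x'x}\gamma_{xx'}=r_{IJ}$ for $x\in V^I$ and $x'=x-\kappa v_J$.
\item[(b)] $g_i^{-1}=p_i^++p_i^--\id$ on $E^I_x$ if $x_i=0$.
\end{enumerate}
\end{theorem}
The diagram $E^I$ describes the perverse sheaf near the torus orbit indexed by $I$. Conditions (e) and (n) say that $E^J|_{V^I}$ consists of the nearby cycles of $E^I$. Condition (b) says that $g_i^{-1}$ is the half monodromy around the $i$-th boundary divisor.

\begin{definition}\label{def:schober}
A \emph{perverse schober on $\PP$} consists of $L_I$-equivariant $\Hscr^I$-schobers $\Escr^I$ for $I\in\Sigma$, and exact functors $r_{IJ}:\Escr^I_x\to\Escr^J_x$ for $I\subset J$, $x\in V^I$. Up to compatible natural isomorphisms, the $r_{IJ}$ commute with the $\delta$'s and with $L_I$, and satisfy $r_{II}=\id$ and $r_{JK}r_{IJ}=r_{IK}$. In addition:
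\begin{enumerate}
\item[(E)] Over $V^{IJ}$ the $r_{IJ}$ are equivalences (so they commute with the $\gamma$'s).
\item[(N)] $r_{IJ}$ inverts the counit $\delta_{x'x}\gamma_{xx'}\to\id$ for $x\in V^I$ and $x'=x-\kappa v_J$.
\item[(B)] If $x_i=0$ there is a distinguished triangle $g_i^{-1}\to p_i^+\oplus p_i^-\to\id\to$ of endofunctors of $\Escr^I_x$, whose second map is given by the counits.
\end{enumerate}
Its \emph{restriction to $\TT$} is the $L$-equivariant $\Hscr$-schober $\Escr^\emptyset$.
\end{definition}
If the Grothendieck groups have finite rank, then applying $K_0(-)_\QQ$ gives an object of $\Perv(\PP,\Hscr)$ by Theorem \ref{th:perv}.

\section{The SKMS associated to a quasi-symmetric variety}\label{sec:skms}
Let $G$ be a reductive group, possibly disconnected.
\begin{definition}
A \emph{quasi-symmetric $G$-variety} is a smooth $G$-variety $X$ with a good quotient $X\to Y$, such that $T_xX$ is a quasi-symmetric representation of every torus in $G$ which fixes $x$, for all $x\in X$.
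\end{definition}
Quasi-symmetry of a representation is preserved by restriction to a subtorus, so quasi-symmetric representations are examples. The condition on tangent spaces also holds if $TX$ has an invariant non-degenerate bilinear form, as for symplectic varieties or for $G^n$ with the conjugation action.

We fix such an $X$, a lattice $L$, and line bundles $(\Lscr_v)_{v\in L}$ on $X/G$ depending multiplicatively on $v$. By the \emph{linear case} we mean the setting of \cite{SVdB19}: $G$ is connected, $X$ is a representation whose weights span $X(T)_\RR$, $L=X(G)$ and $\Lscr_v=v\otimes\Oscr_X$.

Suppose a cocharacter $\lambda$ of $G$ fixes $x\in X$. Let $\eta_{x,\lambda}$ be the sum of the positive $\lambda$-weights of $T^\ast_xX$ minus the sum of the positive $\lambda$-weights of $\operatorname{Lie}(G)^\ast$. Let $\wt_{x,\lambda}:V\to\RR$ be the linear map which sends $v\in L$ to the weight of $\Lscr_v|_x$. For $\xi\in V$ the \emph{window} $\Mscr_\xi(X)\subset D^b(X/G)$ consists of the $F$ such that, for all $(x,\lambda)$, the weights of the derived fiber $F|_x$ lie in
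\[
\wt_{x,\lambda}(\xi)+[-\eta_{x,\lambda}/2,\ \eta_{x,\lambda}/2].
\]

By Luna's slice theorem \cite{Luna}, $X/G$ is covered by finitely many \emph{charts} $S/H$. Here $H$ is reductive, $S$ is affine, $S/H\to X/G$ is the base change of an \'etale map to $Y$, and there is a representation $N$ of $H$ with a map $S\to N$ which is the base change of an \'etale map to $N/\!\!/H$. The representation $N$ is quasi-symmetric, since it differs from a tangent space of $X$ by the self-dual representation $\operatorname{Lie}(G)/\operatorname{Lie}(H)$. We take the charts so small that the $\Lscr_v|_S$ are given by characters of $H$. If $T$ is a maximal torus of $H$, we denote the image of $\xi\in V$ in $X(T)_\RR$ again by $\xi$.

Let $(\beta_j)_j$ be the weights of $N^\ast$. For $\lambda\in Y(T)_\RR$ put $\beta_\lambda=\sum_{\la\lambda,\beta_j\ra>0}\beta_j$, and
\[
\Delta=-\rho+\sum_j[-1/2,0]\beta_j,\qquad u(\lambda)=\min_{f\in\Delta}\la\lambda,f\ra=-\la\lambda,\rho+\beta_\lambda/2\ra.
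\]
The function $u$ is linear on the closed cones of the arrangement $(\beta_j^\perp)_j$. Choose a finite set $\Lambda\subset Y(T)$ which contains generators of each of these cones. Then $\Delta$ is cut out by the inequalities $\la\lambda,-\ra\ge u(\lambda)$, $\lambda\in\Lambda$. We let $\Hscr$ consist of the hyperplanes
\[
\{\xi\in V\mid\la\lambda,\xi\ra+u(\lambda)=n\},\qquad n\in\ZZ,\quad\lambda\in\Lambda,\quad\lambda|_V\ne0,
\]
for all the charts, and we define the \emph{SKMS} as $(V_\CC\setminus\Hscr_\CC)/L\subset\TT$. In the linear case we use the single chart $X/G$ and let $\Lambda$ be the set of primitive normals to the facets of $\Delta$. This gives the arrangement and the SKMS of \cite[\S4]{SVdB19}.

For $v\in L$ let $X^v\subset X$ be the $\Lscr_v$-semi-stable locus over $Y$. It consists of the points where some invariant section of some $\Lscr_{nv}$, $n>0$, defined locally on $Y$, does not vanish. It has a good quotient which is projective over $Y$, so it is again quasi-symmetric. The following is proved in Appendix \ref{app:windows}.
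\begin{proposition}\label{prop:windows}
Let $v\in L$ and $\xi\in V$.
\begin{enumerate}
\item The windows form a window family for $\Hscr$, and $\Lscr_v\otimes\Mscr_\xi(X)=\Mscr_{\xi+v}(X)$. In the linear case this is the schober $(\Escr^c_C)_C$ of \cite[Proposition 5.1]{SVdB19}.
\item The objects of $\Dscr_{\xi,-v}$ vanish on $X^v$.
\item If all hyperplanes of $\Hscr$ through $\xi$ are parallel to $v$, then restriction is an equivalence $\Mscr_\xi(X)\to\Mscr_\xi(X^v)$.
\end{enumerate}
\end{proposition}

\section{Perverse schobers on the compactified SKMS}
\subsection{Main result}\label{sec:main}
Let $X$, $L$, $\Hscr$ be as in \S\ref{sec:skms} and let $\PP$ be adapted to $\Hscr$. For $I\in\Sigma$ put
\[
X^I=X^{v_I},\qquad\Mscr^I_\xi=\Mscr_\xi(X^I),\qquad\Rscr_I=D^b(BG_m^I).
\]
We let the $i$-th standard character in $\Rscr_I$ act on $D^b(X^I/G)$ by $\Lscr_{v_i}$. By Lemma \ref{lem:nearby} below this action preserves $\Mscr^I_\xi$, and $X^J\subset X^I$ for $I\subset J$.

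Fix a finite set $A\subset L^\ast$. Let $(b_a)_{a\in A}$ be the standard basis of $\QQ^A$ and put $b_i=\frac12\sum_aa(v_i)b_a$ for $1\le i\le m$. Choose $c\in\QQ^A_{>0}$ outside all proper subspaces spanned by some of these vectors. Define
\[
U_I=\Bigl\{y\in\Aff^{I\sqcup A}\Bigm|c\in\sum_{y_j\neq0}\QQ_{\ge0}b_j\Bigr\},\qquad\Zscr_I=U_I/G_m^{I\sqcup A},\qquad\Bscr^I=D^b(\Zscr_I).
\]
Thus $\Zscr_\emptyset$ is a point. Let $D_j\subset\Zscr_I$ be the divisor $y_j=0$, and for $l\in L$, $i\in I$ put
\[
\Nscr_l=\Oscr\Bigl(-\sum_aa(l)D_a\Bigr),\qquad\Tscr_i=\Oscr(-2D_i)\otimes\Nscr_{v_i}^{-1}.
\]
We let the $i$-th standard character in $\Rscr_I$ act on $\Bscr^I$ by $\Tscr_i[2]$. As the shift is even, this defines a symmetric monoidal functor $\Rscr_I\to\Bscr^I$.

For $Q\subset I$ we have
\begin{equation}\label{eq:strata}
D_Q:=\bigcap_{i\in Q}D_i=\Zscr_{I\setminus Q}\times BG_m^Q,
\end{equation}
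so $D^b(D_Q)$ decomposes according to weights in $\ZZ^Q$. Let $\epsilon\in\RR^I$ have support $Q$. Let $D^b(D_Q)_\epsilon$ be the summand where the $i$-th weight is even if $\epsilon_i>0$ and odd if $\epsilon_i<0$. We denote its image under pushforward by $\Bscr^I_\epsilon\subset\Bscr^I$. Our categories are
\begin{equation}\label{eq:E}
\Escr^I_{(\epsilon,\xi)}=\Bscr^I_\epsilon\otimes_{\Rscr_I}\Mscr^I_\xi\ \subset\ \Cscr^I:=\Bscr^I\otimes_{\Rscr_I}D^b(X^I/G).
\end{equation}

In the symmetric monoidal category $\Cscr^I$ we attach invertible objects to the generators of $L_I$:
\[
l\mapsto\Nscr_l\boxtimes\Lscr_l,\qquad g_i\mapsto\Oscr(-D_i)[1]\boxtimes\Oscr.
\]
The canonical isomorphism $\Tscr_i[2]\boxtimes\Oscr\cong\Oscr\boxtimes\Lscr_{v_i}$ identifies the objects attached to $g_i^2$ and $v_i$. Since the relations $g_i^2=v_i$ are independent, we obtain an action of $L_I$ on $\Cscr^I$ by tensor products.

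For $I\subset J$ let $\sigma_{IJ}:\Bscr^I\to\Bscr^J$ be the pullback to $D_{J\setminus I}=\Zscr_I\times BG_m^{J\setminus I}$ followed by the pushforward to $\Zscr_J$. We put
\[
r_{IJ}:\Cscr^I\to\Cscr^J,\qquad b\boxtimes F\mapsto\sigma_{IJ}(b)\boxtimes F|_{X^J}.
\]
Theorem \ref{th:main} is contained in Proposition \ref{prop:windows}(1) and the next result.
\begin{proposition}\label{prop:main}
The categories $\Escr^I_x$ with the functors $r_{IJ}$ form a perverse schober on $\PP$ whose restriction to $\TT$ is $(\Mscr_\xi(X))_\xi$. Moreover:
\begin{enumerate}
\item Each $\Escr^I$ is a window family. So opposite faces give mutation spherical pairs, also along the boundary.
\item If no $\epsilon_i$ is zero then $\Escr^I_{(\epsilon,\xi)}\cong\Mscr^I_\xi$. This is all of $D^b(X^I/G)$ when the stabilizers on $X^I$ are finite.
\item Suppose $A$ generates $L^\ast_\RR$ as a cone. Then $\Escr^I_{(\epsilon,\xi)}$ has a finite semi-orthogonal decomposition into copies of $\Mscr_{\xi+\kappa v_I}(X)$. In the linear case it is smooth over $k$ and proper over $k[X]^G$, and its Grothendieck group has finite rank.
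\item Suppose $A=\emptyset$. In the linear case $K_0(\Escr)_\QQ$ is the derived direct image of $K_0(\Escr^\emptyset)_\QQ$ under $\TT\hookrightarrow\PP$.
\end{enumerate}
\end{proposition}

\subsection{Windows on the semi-stable loci}
In a chart, let $N^{\lambda,+}\subset N$ be the subspace cut out by the weight vectors in $N^\ast$ with $\la\lambda,\beta_j\ra>0$.
\begin{lemma}\label{lem:nearby}
Let $I\subset J$ be in $\Sigma$.
\begin{enumerate}
\item $X^J\subset X^I$.
\item $(\Mscr^I_\xi)_\xi$ is a window family for $\Hscr_I$, and $\Mscr^I_\xi\cong\Mscr_{\xi+\kappa v_I}(X)$. Each $\Mscr^I_\xi$ is stable under $\Rscr_I$.
\item Restriction $\Mscr^I_\xi\to\Mscr^J_\xi$ kills $\Mscr^I_\xi\cap(\Mscr^I_{\xi-\kappa v_J})^\perp$. It is an equivalence if $\xi$ is on no hyperplane of $\Hscr_I\setminus\Hscr_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to treat the representation $N$ of a chart. By the Hilbert--Mumford criterion, a point is unstable for $\Lscr_v$ if and only if its orbit meets some $N^{\lambda,+}$ with $\la\lambda,v\ra<0$. Suppose $\la\lambda,v_I\ra<0$. The smallest closed cone of $(\beta_j^\perp)_j$ containing $\lambda$ has a generator $\lambda'\in\Lambda$ with $\la\lambda',v_I\ra<0$. Then $N^{\lambda,+}\subset N^{\lambda',+}$, and $\la\lambda',v_J\ra<0$ by adaptedness.

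(2) By Proposition \ref{prop:windows}(1) for $X^I$ we have a window family for some arrangement. So we must show that $\Mscr^I_\xi$ is constant on the faces of $\Hscr_I$. A cocharacter which fixes a point of $X^I$ has weight zero on the fiber of $\Lscr_{v_I}$. Hence $\Mscr^I_\xi$ is invariant under translating $\xi$ by $\RR v_I$. Such a translation moves any $\xi$ off the hyperplanes of $\Hscr\setminus\Hscr_I$. There $\Mscr^I_\xi$ is the isomorphic image of $\Mscr_\xi(X)$, by Proposition \ref{prop:windows}(3). Thus $\Mscr^I_\xi$ is locally constant, hence constant, on each face of $\Hscr_I$. The last claim follows because $\xi$ and $\xi\pm v_i$ lie in the same face for $i\in I$.

(3) The first claim is Proposition \ref{prop:windows}(2) for $X^I$. For the second, by (2) we may replace $\xi$ by $\xi+\kappa v_I$. Then all hyperplanes through $\xi$ are in $\Hscr_J\subset\Hscr_I$, so $\Mscr_\xi(X)$ restricts isomorphically onto both categories.
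\end{proof}

\subsection{The normal directions}
\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item $(\Bscr^I_\epsilon)_\epsilon$ is a window family of $\Rscr_I$-stable subcategories, for the coordinate arrangement. It is preserved by the $\Nscr_l$, and $\Oscr(D_i)$ changes the sign of $\epsilon_i$.
\item $\sigma_{IJ}$ commutes with tensoring by $\Oscr(D_j)$, $j\in I\sqcup A$, and $\sigma_{JK}\sigma_{IJ}\cong\sigma_{IK}$. It induces equivalences $\Bscr^I_\epsilon\otimes_{\Rscr_I}\Rscr_J\cong\Bscr^J_{(\epsilon,1,\dots,1)}$.
\item If $\epsilon_i=0$ there is an $\Rscr_I$-linear functorial triangle $F(D_i)[-1]\to p_i^+F\oplus p_i^-F\to F\to$ for $F\in\Bscr^I_\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $D_Q$ the bundle $\Oscr(D_i)$, $i\in Q$, changes the parity of the $i$-th weight and of no other. The remaining $\Oscr(D_j)$ change no weight. This gives the statements about line bundles.

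Let $\iota:D_Q\to\Zscr_I$ be the inclusion. Its conormal bundle is $\bigoplus_{i\in Q}\Oscr(-D_i)$. For $F\in D^b(D_Q)_\epsilon$ the cone of $\iota^\ast\iota_\ast F\to F$ is built from the twists of $F$ by the positive exterior powers of this bundle. So it has no component in $D^b(D_Q)_\epsilon$, and $\iota_\ast$ is fully faithful on $D^b(D_Q)_\epsilon$. Its adjoints are the $\epsilon$-components of $\iota^\ast$ and $\iota^!$. Up to a shift, $\iota^!$ is $\iota^\ast$ twisted by $\Oscr(\sum_{i\in Q}D_i)$, and this twist changes all parities. Therefore
\begin{equation}\label{eq:perp}
(\Bscr^I_\epsilon)^\perp={}^\perp\Bscr^I_{-\epsilon}.
\end{equation}
Clearly $\Bscr^I_{\epsilon'}\subset\Bscr^I_\epsilon$ for $\epsilon\le\epsilon'$. Let $w\in\RR^I$ and let $w'$ be obtained from $w$ by setting the coordinates in $Q$ to zero. By transversal base change, both projections onto $\Bscr^I_{\pm w'}$ send $\Bscr^I_\epsilon$ into $\Bscr^I_{\epsilon\pm\kappa w}$. So the two intersections in \eqref{eq:window} are $\Bscr^I_\epsilon\cap(\Bscr^I_{w'})^\perp$ and $\Bscr^I_\epsilon\cap{}^\perp\Bscr^I_{-w'}$. They agree by \eqref{eq:perp}. The inclusion in \eqref{eq:window} holds because $\Bscr^I_{\epsilon+tw}\subset\Bscr^I_{w'}$.

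(2) The first two claims are the projection formula and base change. For $j\in J\setminus I$ the bundle $\Tscr_j$ has weight $\pm2\ee_j$ on $D_{J\setminus I}$. So by \eqref{eq:strata} and full faithfulness, $\Bscr^J_{(\epsilon,1,\dots,1)}$ is the orthogonal direct sum of the twists of $\sigma_{IJ}(\Bscr^I_\epsilon)\cong\Bscr^I_\epsilon$ by the monomials in these $\Tscr_j$. This is the last claim.

(3) Let $\iota$ be the inclusion of $D_i$. There is a triangle $F(D_i)[-1]\to\iota_\ast\iota^!F\to F\to$. The even and odd parts of $\iota^!F$ give $p_i^+F$ and $p_i^-F$.
\end{proof}

The next lemma is an equivariant form of a theorem of Kawamata \cite{Kaw}. We follow the proof by Ballard, Favero and Katzarkov \cite[\S5]{BFK}.
\begin{lemma}\label{lem:exc}
If $A$ generates $L^\ast_\RR$ as a cone, then the map $\Zscr_I\to BG_m^I$ given by $(\Tscr_i)_i$ is proper, and $\Bscr^I$ has a finite $\Rscr_I$-linear semi-orthogonal decomposition into copies of $\Rscr_I$.
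\end{lemma}
\begin{proof}
The $\Tscr_i$ define a surjection from $\mathsf T=G_m^{I\sqcup A}$ onto $G_m^I$. Its kernel $\Gamma$ has $X(\Gamma)_\QQ=\QQ^A$ and acts on $\Aff^{I\sqcup A}$ with weights $b_j$. The set $U_I$ is the $\Gamma$-semi-stable locus for the generic character $c$. Suppose $\sum_jt_jb_j=0$ with all $t_j\ge0$. Then $a(\sum_{i\in I}t_iv_i)\le0$ for all $a\in A$, hence $\sum_{i\in I}t_iv_i=0$, hence all $t_j$ vanish. So $U_I/\Gamma$ is a proper Deligne--Mumford stack, which is the first claim.

The shift in the $\Rscr_I$-action does not affect the second claim. We prove it for any torus $\mathsf T$ surjecting onto $G_m^I$, any representation $\Aff^n$ whose weights $b_j$ for the kernel $\Gamma$ satisfy no non-trivial non-negative relation, and any generic $c$. We use induction on $\dim\Gamma$. If $\Gamma$ is finite then $n=0$, and $D^b(B\mathsf T)$ is a finite direct sum of copies of $\Rscr_I$.

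Otherwise perturb $c$ and move it in the direction $-\sum_jb_j$ until the semi-stable locus is empty. We cross finitely many walls, each at a generic point. Let $\lambda$ be a primitive cocharacter of $\Gamma$ normal to such a wall. By the wall-crossing theorem \cite{BFK,HL15}, the derived category before the wall has a semi-orthogonal decomposition into the derived category after the wall and $|\la\lambda,\sum_jb_j\ra|$ copies of $D^b(Z/(\mathsf T/\lambda(G_m)))$. Here $Z$ is the locus in $(\Aff^n)^\lambda$ which is semi-stable at the crossing point. The components are defined by supports and $\lambda$-weights, so they are $\Rscr_I$-linear. The induction hypothesis applies to $Z$.
\end{proof}

\subsection{Tensor products}
\begin{lemma}\label{lem:tensor}
Let $\Rscr$ be a rigid symmetric monoidal category. Let $(\Bscr_\epsilon)_\epsilon$ and $(\Mscr_\xi)_\xi$ be window families of $\Rscr$-stable subcategories in $\Rscr$-linear categories $\Bscr$ and $\Cscr$. Then $(\Bscr_\epsilon\otimes_\Rscr\Mscr_\xi)$ is a window family in $\Bscr\otimes_\Rscr\Cscr$ for the product arrangement. Its projections are the tensor products of the projections.
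\end{lemma}
\begin{proof}
By rigidity the projections are $\Rscr$-linear. Tensor products preserve linear adjunctions, and hence linear semi-orthogonal decompositions (see \cite[\S3]{Per}). This gives admissibility and the last claim. It also shows that, at the point $(\epsilon,\xi)$ and for the direction $(e,w)$, both intersections in \eqref{eq:window} are generated by $\Dscr_{\epsilon,e}\otimes\Mscr_\xi$ and $\Bscr_\epsilon\otimes\Dscr_{\xi,w}$. The first of these is right orthogonal to $\Bscr_{\epsilon+te}\otimes\Cscr$, and the second to $\Bscr\otimes\Mscr_{\xi+tw}$.
\end{proof}
For $\Rscr=\Rscr_I$, the morphisms between generators are given by the K\"unneth formula
\begin{equation}\label{eq:kunneth}
\RHom(b\boxtimes F,b'\boxtimes F')=\bigoplus_{\chi\in X(G_m^I)}\RHom(b,\chi^{-1}\cdot b')\otimes\RHom(F,\chi\cdot F').
\end{equation}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}
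By Lemmas \ref{lem:nearby}(2), \ref{lem:normal}(1) and \ref{lem:tensor}, $\Escr^I$ is a window family for $\Hscr^I$, and $g\in L_I$ sends $\Escr^I_x$ to $\Escr^I_{gx}$. By Lemma \ref{lem:formal} it is an $L_I$-equivariant $\Hscr^I$-schober and (1) holds. As $\Zscr_\emptyset$ is a point, $\Escr^\emptyset_\xi=\Mscr_\xi(X)$ with $L$ acting by the $\Lscr_l$.

The functors $r_{IJ}$ are defined on the ambient categories, so they commute with the inclusions. They are transitive and $L_I$-equivariant through the canonical isomorphisms of Lemma \ref{lem:normal}(2). By the same lemma, $r_{IJ}$ is the composite
\[
\Bscr^I_\epsilon\otimes_{\Rscr_I}\Mscr^I_\xi\longrightarrow\Bscr^I_\epsilon\otimes_{\Rscr_I}\Mscr^J_\xi\xrightarrow{\ \cong\ }\Bscr^J_{(\epsilon,1,\dots,1)}\otimes_{\Rscr_J}\Mscr^J_\xi.
\]
Hence (E) and (N) follow from Lemma \ref{lem:nearby}(3). Axiom (B) follows by tensoring the triangle of Lemma \ref{lem:normal}(3) with $\Mscr^I_\xi$. So we have a perverse schober on $\PP$.

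Put $I_0=\{i\in I\mid\epsilon_i=0\}$. Lemma \ref{lem:normal}(2), together with the action of the $g_i$, gives
\begin{equation}\label{eq:I0}
\Escr^I_{(\epsilon,\xi)}\cong\Bscr^{I_0}\otimes_{\Rscr_{I_0}}\Mscr^I_\xi.
\end{equation}
This proves (2), since the window condition is empty when stabilizers are finite.

\medskip

(3) The decomposition follows from \eqref{eq:I0} and Lemmas \ref{lem:exc} and \ref{lem:nearby}(2). In the linear case a window is the perfect derived category of an algebra which is finite over $k[X]^G$ and has finite global dimension \cite[Theorem 1.6.1]{SVdB17}. So it is smooth. This algebra is non-negatively graded and semi-simple in degree zero, so its Grothendieck group has finite rank. By the properness in Lemma \ref{lem:exc} the sum \eqref{eq:kunneth} is finite, and it has finitely generated total cohomology over $k[X]^G$. So $\Escr^I_{(\epsilon,\xi)}$ is proper over $k[X]^G$, and the gluing bimodules of the decomposition are perfect. A gluing of smooth categories along perfect bimodules is smooth \cite[Theorem 3.24]{LS}.

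\medskip

(4) We use the following theorem of Burklund and Levy \cite[Theorem 1.3]{BL}. Consider an exact functor whose source has a bounded $t$-structure and whose image generates the target. If it is bijective on $\operatorname{Ext}^{\le0}$ between objects of the heart, then it is bijective on $K_0$.

As $A=\emptyset$ we have $\Zscr_{I_0}=\Aff^{I_0}/G_m^{I_0}$. For $Q\subset I_0$ define
\[
f_Q:D^b(X^I/G)\to\Bscr^{I_0}\otimes_{\Rscr_{I_0}}D^b(X^I/G),\qquad F\mapsto\Oscr\Bigl(\sum_{i\in Q}D_i\Bigr)[-|Q|]\boxtimes F.
\]
Together the images generate. By \eqref{eq:kunneth}, $\RHom(f_QF,f_{Q'}F')$ is the direct sum of the complexes
\[
\RHom\bigl(F,F'\otimes\Lscr_{\sum n_iv_i}\bigr)\bigl[-\textstyle\sum_id_i\bigr]
\]
over those $n\in\ZZ^{I_0}$ for which $d=\sum_{i\in Q'}\ee_i-\sum_{i\in Q}\ee_i+2n$ has non-negative entries. For sheaves $F,F'$ only the term with $d=0$ contributes in degrees $\le0$, and $d=0$ means $Q=Q'$ and $n=0$. So the theorem applies to $\bigoplus_Qf_Q$. This functor respects the decomposition into $\Mscr^I_\xi$ and its orthogonal, and therefore
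\[
K_0(\Escr^I_{(\epsilon,\xi)})=\bigoplus_{Q\subset I_0}K_0(\Mscr^I_\xi).
\]
Let $x=(\epsilon,\xi)$, let $i\in I_0$, and let $\iota$ be the inclusion of $D_i$. Then $\iota^!\Oscr(\sum_{j\in Q}D_j)$ is a shifted line bundle, of even weight if $i\in Q$ and of odd weight otherwise. Hence $\gamma_{x,x+\ee_i}$ maps the sum of the summands with $i\in Q$ isomorphically onto $K_0(\Escr^I_{x+\ee_i})$, and it kills the others. For $\gamma_{x,x-\ee_i}$ the roles are reversed. We conclude by Lemma \ref{lem:jstar}.\qed

\subsection{A variant with root stacks}
Given invariant sections $s_i$ of $\Lscr_{v_i}$, let $\Xscr_I\to X^I/G$ be obtained by extracting a square root of $(\Lscr_{v_i},s_i)$ for each $i\in I$.
\begin{proposition}\label{prop:root}
Assume that $X$ is affine. After replacing the $v_i$ by positive multiples, there are sections $s_i$ such that all $\Xscr_I$ are smooth, and $(\Mscr_\xi(X))_\xi$ extends to a perverse schober on $\PP$ in which $\Escr^I$ is a window family in $D^b(\Xscr_I)$ and $r_{IJ}$ is the pullback. If the stabilizers on $X^I$ are finite then $\Escr^I_{(0,\xi)}=D^b(\Xscr_I)$.
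\end{proposition}
\begin{proof}
Choose the multiples so that finitely many invariant sections generate $\Lscr_{v_i}$ on $X^{v_i}$, and let $s_i$ be a general linear combination of them. For $i\in I$ we have $X^I\subset X^{v_i}$. So by Bertini's theorem the $(s_i)_{i\in I}$ cut out smooth transversal divisors on $X^I$, and $\Xscr_I$ is smooth.

Put $\Theta=\Aff^1/G_m$. We keep \eqref{eq:E}, with new ingredients. We take $\Rscr_I=D^b(\Theta^I)$, acting on $D^b(X^I/G)$ through the map $X^I/G\to\Theta^I$ given by the $s_i$. It preserves $\Mscr^I_\xi$, being generated by line bundles. We take $\Bscr^I=D^b(\Theta^I)$, on which $\Rscr_I$ acts through the squaring map. Then $\Cscr^I=D^b(\Xscr_I)$, because for perfect stacks the formation of perfect complexes takes fiber products to tensor products \cite{BZFN}. Let $\Bscr^I_\epsilon$ be generated by the $\Oscr(\sum_in_iD_i)$ with $n_i$ even if $\epsilon_i>0$ and odd if $\epsilon_i<0$. Let $l$ act by $\Lscr_l$ and $g_i$ by $\Oscr(D_i)$, and let $\sigma_{IJ}$ be the pullback.

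The argument in \S\ref{sec:proof} up to \eqref{eq:I0} applies once we have the analogue of Lemma \ref{lem:normal}. By Lemma \ref{lem:tensor} it suffices to check this for $|I|=1$, where it is the periodicity found in \cite{BD}. Indeed, for the squaring map $q$ the functor $q^\ast$ is fully faithful with image $\Bscr_+$, which gives part (2). Also $q^!=\Oscr(D)\otimes q^\ast$. Hence $\Bscr_+^\perp=\ker q_\ast={}^\perp\Bscr_-$, and twisting by $\Oscr(D)$ interchanges the signs. This gives part (1). Finally, for a graded $k[y]$-module $F$ we have $p^+F\oplus p^-F=k[y]\otimes_{k[y^2]}F$. The kernel of the multiplication map to $F$ is identified with $F(-D)$ by $f\mapsto(-1)^{\deg f}(y\otimes f-1\otimes yf)$. This gives the triangle needed for (B).
\end{proof}

\appendix
\section{Windows on quasi-symmetric varieties}\label{app:windows}
Here we prove Proposition \ref{prop:windows}. In the linear case part (1) is due to \v{S}penko and Van den Bergh \cite{SVdB19}. Part (3) is a form of the magic window theorem \cite{HLS,HL20}. The admissibility of windows on non-linear stacks is contained in the decompositions of Bu, P\u{a}durariu and Toda \cite{BPT}, which, like the induction below, are organized by a norm. We give a full proof since we need the relation \eqref{eq:window} in general.

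\subsection{Generators}
Until \S\ref{sec:descent} we work on a chart $S/H$ with $H$ connected. For anti-dominant $\lambda$ and any $\lambda$-fixed point $x$ we have $\eta_{x,\lambda}=\eta_{x,-\lambda}=-2u(\lambda)$.

For dominant $\chi$ put $P_\chi=V(\chi)\otimes\Oscr$. For any $\chi\in X(T)$ and anti-dominant $\lambda\in Y(T)_\RR$, let $K_{\lambda,\chi}$ be the derived pushforward of $\chi\otimes\Oscr$ along $N^{\lambda,+}/B\to N/H$, pulled back to $S/H$. We use two known facts; see \cite[\S11.2]{SVdB17} and \cite[\S\S5.4, A.2]{SVdB19}.
\begin{enumerate}
\item[(K1)] For dominant $\chi$ there is a map $P_\chi\to K_{\lambda,\chi}$ whose cone is in the category generated by the $P_{(\chi+\beta)^+}$. Here $\beta$ runs through the non-empty partial sums of $\beta_\lambda=\sum_{\la\lambda,\beta_j\ra>0}\beta_j$.
\item[(K2)] The dual of $K_{\lambda,\chi}$ is a shift of $K_{\lambda,-2\rho-\beta_\lambda-\chi}$.
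\end{enumerate}
Fix $\xi\in V$ and $v\in L$, possibly zero, and put $\Pi=\xi+\Delta+\RR v$.

\begin{lemma}\label{lem:orth}
If $\lambda$ is anti-dominant, $\la\lambda,v\ra=0$ and $\la\lambda,\chi\ra<\la\lambda,\xi\ra+u(\lambda)$, then $K_{\lambda,\chi}|_{S^v}$ lies in $\Mscr_\xi(S^v)^\perp$.
\end{lemma}
\begin{proof}
Perturbing and rescaling $\lambda$, without changing its signs on the weights, the roots and $v$, we may assume it is integral. By a \v{C}ech argument we may replace $S^v$ by the affine open set $S_s$ where an invariant section $s$ of some $\Lscr_{nv}$ does not vanish. As $s$ has $\lambda$-weight zero, the coordinate ring $C$ of $S_s\times_NN^{\lambda,+}$ has $\lambda$-weights $\le0$.

Let $F\in\Mscr_\xi(S^v)$. At the points of $\Spec C_0$, which are fixed by $\lambda$, the fibers of $\chi\otimes F^\vee$ have negative weights. By the graded Nakayama lemma the cohomology of $\chi\otimes F^\vee\otimes C$ has negative weights. We have
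\[
\RHom(F,K_{\lambda,\chi})=R\Gamma(B,\chi\otimes F^\vee\otimes C).
\]
This is computed by the $T$-invariants in $\wedge^\bullet\mathfrak n^\ast\otimes\chi\otimes F^\vee\otimes C$, where $\mathfrak n$ is the nilradical of $\operatorname{Lie}(B)$. Since $\mathfrak n^\ast$ has $\lambda$-weights $\le0$, it vanishes.
\end{proof}

Identify $X(T)_\RR$ with $Y(T)_\RR$ by a $\Wscr$-invariant inner product. For $\chi\in X(T)$ let $d(\chi)$ be the distance from $\chi$ to $\Pi$, and let $\chi+\lambda_\chi$ be the nearest point of $\Pi$. Since $v$ is integral, $d$ takes only finitely many values below any bound.
\begin{lemma}\label{lem:dist}
Let $\chi\notin\Pi$ be dominant. Then $\lambda=\lambda_\chi$ satisfies the hypotheses of Lemma \ref{lem:orth}, and the weights $\zeta=(\chi+\beta)^+$ in \textup{(K1)} satisfy $d(\zeta)<d(\chi)$.
\end{lemma}
\begin{proof}
The form $\lambda$ attains its minimum on $\Pi$ at $f=\chi+\lambda$. So $\la\lambda,v\ra=0$ and $\la\lambda,\chi\ra<\la\lambda,f\ra=\la\lambda,\xi\ra+u(\lambda)$.

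Let $\alpha$ be a positive root. The set $\Pi+\rho$ is $\Wscr$-invariant, so $\la\lambda,s_\alpha(f+\rho)\ra\ge\la\lambda,f+\rho\ra$. This means $\la\lambda,\alpha\ra\la f+\rho,\alpha\ra\le0$. If $\la\lambda,\alpha\ra$ were positive then $\la f+\rho,\alpha\ra=\la\chi+\rho,\alpha\ra+\la\lambda,\alpha\ra$ would be positive as well. Hence $\lambda$ is anti-dominant.

For each line $\ell$ spanned by a weight, let $\beta_\ell$ be the sum of the weights on one of its halves. If $\lambda|_\ell\ne0$ we take the half where $\lambda>0$. By quasi-symmetry
\[
\Delta+\rho=\sum_\ell[-\beta_\ell/2,\beta_\ell/2].
\]
Decompose $f$ accordingly. As $f$ minimizes $\lambda$, its $\ell$-component is $-\beta_\ell/2$ whenever $\lambda|_\ell\ne0$. The part of $\beta$ on such an $\ell$ lies in $[0,\beta_\ell]$. Thus $f+\beta\in\Pi$ and $d(\chi+\beta)\le\|\lambda\|=d(\chi)$. In case of equality $f+\beta$ would be the nearest point to $\chi+\beta$. It would then minimize $\lambda$ on $\Pi$, which contradicts $\la\lambda,\beta\ra>0$. Finally $d(\zeta)=d(\chi+\beta)$ by $\Wscr$-invariance.
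\end{proof}

\begin{corollary}\label{cor:gen}
$\Mscr_\xi(S^v)$ is generated by the $P_\chi$ with $\chi\in\Pi$ dominant. It is admissible in $D^b(S^v/H)$.
\end{corollary}
\begin{proof}
Let $\mathcal P$ be generated by these $P_\chi$, and let $\mathcal K$ be generated by the $K_{\lambda_\chi,\chi}$ with $\chi\notin\Pi$ dominant. A cocharacter which fixes a point of $S^v$ is conjugate to an anti-dominant $\lambda$ with $\la\lambda,v\ra=0$. For $\chi\in\Pi$ its weights on $V(\chi)$ are at least $\la\lambda,\chi\ra\ge\la\lambda,\xi\ra+u(\lambda)$. Applying this to the inverse cocharacter too, we get $\mathcal P\subset\Mscr_\xi(S^v)$. By Lemmas \ref{lem:orth} and \ref{lem:dist}, $\Mscr_\xi(S^v)\subset{}^\perp\mathcal K$.

As $S$ is smooth and affine, all the $P_\chi$ together generate $D^b(S/H)$, and hence $D^b(S^v/H)$. By (K1), Lemma \ref{lem:dist} and induction on $d$, so do $\mathcal P$ and $\mathcal K$. Thus $D^b(S^v/H)=\la\mathcal K,\mathcal P\ra$ and $\mathcal P=\Mscr_\xi(S^v)$. The left projection exists because duality interchanges $\Mscr_\xi$ and $\Mscr_{-\xi}$.
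\end{proof}

\subsection{Proof of Proposition \ref{prop:windows} on a chart}
We write $\Mscr_\xi=\Mscr_\xi(S)$.

(1) By the definition of $\Hscr$, for $\xi\le\xi'$ the lattice points of $\xi'+\Delta$ are among those of $\xi+\Delta$. So Corollary \ref{cor:gen} with $v=0$ shows that the windows are nested and admissible. It also shows that in the linear case they are the categories of \cite{SVdB19}. The statement about $\Lscr_v$ is clear.

To prove \eqref{eq:window}, apply Lemma \ref{lem:dist} to $\Pi=\xi+\kappa w+\Delta$. As $\kappa$ is small, the lattice points with $d\le\kappa\|w\|$ are exactly those in $\xi+\Delta$. By induction on $d$ it follows that $\Dscr_{\xi,w}$ is generated by the $K_{\lambda,\chi}$ with $\chi\in(\xi+\Delta)\setminus\Pi$ dominant and $\lambda=\lambda_\chi$. For these we have
\[
\la\lambda,\xi\ra+u(\lambda)\le\la\lambda,\chi\ra<\la\lambda,\xi+\kappa w\ra+u(\lambda),
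\]
and in particular $\la\lambda,w\ra>0$. By Lemma \ref{lem:orth}, $K_{\lambda,\chi}\in\Mscr_{\xi+tw}^\perp$ for $t\ge\kappa$, and hence for all $t>0$. Furthermore
\[
\la\lambda,-2\rho-\beta_\lambda-\chi\ra=2u(\lambda)-\la\lambda,\chi\ra<\la\lambda,-\xi+\kappa w\ra+u(\lambda).
\]
By (K2) and Lemma \ref{lem:orth} the dual of $K_{\lambda,\chi}$ lies in $\Mscr_{-\xi+\kappa w}^\perp$. Therefore $\Dscr_{\xi,w}\subset\Mscr_\xi\cap{}^\perp\Mscr_{\xi-\kappa w}$. The reverse inclusion is the dual of this one with $\xi$ replaced by $-\xi$.

(2) Let $F\in\Dscr_{\xi,-v}$ and let $s$ be an invariant section of $\Lscr_{nv}$, $n>0$. Since $F\otimes\Lscr_{-nv}\in\Mscr_{\xi-nv}$, the map $s:F\otimes\Lscr_{-nv}\to F$ is zero by \eqref{eq:window}. So $F$ vanishes where $s\ne0$.

(3) Put $\Mscr(t)=\Mscr_{\xi+tv}$ and $\Dscr(t)=\Dscr_{\xi+tv,-v}$. By hypothesis $\Dscr(0)=0$. By (1),
\[
\Mscr(t)=\la\Dscr(t),\Mscr(t-\kappa)\ra=\la\Mscr(t+\kappa),\Dscr(t)\ra.
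\]
So by (2) all $\Mscr(t)$ have the same essential image in $D^b(S^v/H)$.

Let $E,F\in\Mscr(0)$ and let $n>0$ be an integer. Successive left projections give $F\to F_n$ with $F_n\in\Mscr(n)$, whose cone is built from objects of the $\Dscr(t)$ with $0<t<n$. These objects vanish on $S^v$, and they lie in $\Mscr(0)^\perp$ by \eqref{eq:window}. So $\RHom(E,F)=\RHom(E,F_n)$, both on $S/H$ and on $S^v/H$.

Let $P$ be a generator of $\Mscr(0)$, so that $P\otimes\Lscr_{nv}$ generates $\Mscr(n)$. The cone of
\[
\RHom_{S/H}(E,P\otimes\Lscr_{nv})\to\RHom_{S^v/H}(E,P\otimes\Lscr_{nv})
\]
is, up to a shift, the degree $n$ part of the local cohomology, at the irrelevant ideal, of a bounded complex of finitely generated graded modules over $\bigoplus_{e\ge0}\Gamma(S,\Lscr_{ev})^H$. It therefore vanishes for $n\gg0$. Hence restriction is fully faithful on $\Mscr(0)$. Its image is then thick and contains the $P_\chi$ with $\chi\in\xi+\Delta+\RR v$. By Corollary \ref{cor:gen} the image is $\Mscr_\xi(S^v)$.

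\subsection{Descent}\label{sec:descent}
First let $H$ be disconnected and let $q:S/H^\circ\to S/H$ be the finite \'etale cover. The functors $q^\ast$ and $q_\ast$ are adjoint on both sides and preserve windows. So they preserve the left and right orthogonals of windows. Every $F$ is naturally a summand of $q_\ast q^\ast F$. Hence a window together with either of its orthogonals generates $D^b(S/H)$, and membership of these categories can be tested after applying $q^\ast$. So (1) and (2) pass to $S/H$. The same splitting gives full faithfulness and essential surjectivity in (3).

Now consider the affine \'etale $U\to Y$ which factor through $S/\!\!/H$ for one of the chosen charts. Each $(X\times_YU)/G$ is again a chart, with the same $H$ and $N$. By \'etale descent $D^b(X/G)$ is the homotopy limit of the derived categories of these stacks, and similarly for $X^v$. The window condition is local. For $U'\to U$, generators of a window over $U$ pull back to generators of the window over $U'$, by Corollary \ref{cor:gen}. By flat base change, pullback therefore preserves both orthogonals of a window. So the semi-orthogonal decompositions pass to the limit, and membership of their components is a local condition. This gives (1) and (2) for $X$. The functor in (3) is a limit of equivalences.\qed

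\section{Perverse sheaves on adapted compactifications}\label{app:perv}
\subsection{Half monodromy}
We recall how the equivalence in Theorem \ref{th:KS} is constructed. For a perverse sheaf $F$, the local cohomology $\underline{R\Gamma}_V(F)$ is a single sheaf. Its stalks are the $E_x$ and its generalization maps are the $\gamma_{xy}$. To describe $\delta_{yx}$, take $x$ as the origin and keep only the hyperplanes through it. If $C$ is the face of $y$, then $\delta_{yx}$ is the boundary value map from the cohomology with supports in the tube $V+\ii C$. This cohomology is identified with $E_y$ so that (m) holds.\footnote{The tubes in \cite{KS16} are $C+\ii V$. We have multiplied them by $\ii$.}

For any $z\in V_\CC$ define $E_z$ in the same way, using $z+V$ in place of $V$. These spaces form a local system on each stratum. Let $w\in C$. The tube $V+\ii C$ meets only hyperplanes which contain $C$, so the cohomology supported on it is identified with $E_z$ for every $z\in\RR w+\ii w$. Near $\pm w$ the sheaf $F$ is constant in the complex directions spanned by $C$. So there the boundary value map is the parallel transport from $\pm w+\ii w$ to $\pm w$. We obtain the usual interpretation of $\phi$ as a half monodromy:
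\begin{equation}\label{eq:half}
\phi_{x+\kappa w,\,x-\kappa w}\text{ is the transport along }x+\kappa e^{\pi\ii t}w,\quad0\le t\le1.
\end{equation}

\begin{lemma}\label{lem:jstar}
Let $F$ be the perverse sheaf on $V^I_\CC=\CC^I\times V_\CC$ given by an $\Hscr^I$-diagram $E$, and let $j$ be the inclusion of $\{z_i\ne0\}$. Then $F=Rj_\ast j^\ast F$ if and only if $(\gamma,\gamma):E_x\to E_{x+\ee_i}\oplus E_{x-\ee_i}$ is bijective whenever $x_i=0$.
\end{lemma}
\begin{proof}
Local cohomology commutes with $Rj_\ast$. So the perverse sheaf $Rj_\ast j^\ast F$ has the space $E_{x+\ee_i}\oplus E_{x-\ee_i}$ at $x$, and the unit of adjunction induces $(\gamma,\gamma)$.
\end{proof}

\subsection{The affine pieces}
Let $\Perv_I$ be the category of perverse sheaves on $\PP_I$ whose pullback to $V^I_\CC$ is smooth for $\Hscr^I$.
\begin{lemma}\label{lem:affine}
$\Perv_I$ is equivalent to the category of $L_I$-equivariant $\Hscr^I$-diagrams which satisfy \textup{(b)}.
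\end{lemma}
\begin{proof}
Let $t\in\CC^I$ act on $V^I_\CC$ by $(z,\xi)\mapsto(e^{2\pi\ii t}z,\xi-\sum_it_iv_i)$. Then $\PP_I$ is the quotient of $V^I_\CC$ by the abelian group generated by $\CC^I$ and $L_I$, subject to $\ee_i/2=g_i^{-1}$. The group $\CC^I$ is contractible and preserves the strata. So a perverse sheaf which is smooth for $\Hscr^I$ is $\CC^I$-equivariant in a unique way, by parallel transport. Let $h_i:E_x\to E_{g_i^{-1}x}$ be the resulting action of $\ee_i/2$. Then $\Perv_I$ consists of the $L_I$-equivariant diagrams with $g_i^{-1}=h_i$. As the $\delta$'s are injective, it is enough to impose this where $x_i=0$. It remains to show that
\begin{equation}\label{eq:h}
h_i=p_i^++p_i^--\id\qquad\text{if }x_i=0,
\end{equation}
for every $F$ smooth for $\Hscr^I$, equivariant or not.

By \eqref{eq:half}, $h_i$ acts on $E_{x\pm\ee_i}$ as $\phi_{x\pm\ee_i,x\mp\ee_i}$. Writing $\gamma_\pm=\gamma_{x,x\pm\ee_i}$ we get
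\[
\gamma_\mp h_i=h_i\gamma_\pm=\gamma_\mp p_i^\pm=\gamma_\mp(p_i^++p_i^--\id).
\]
By Lemma \ref{lem:jstar} this proves \eqref{eq:h} for sheaves of the form $Rj_\ast F'$. Both sides of \eqref{eq:h} are endomorphisms of the exact functor $F\mapsto E_x$, so the identity passes to subquotients. By Beilinson's gluing theorem \cite{Bei}, any $F$ is a subquotient of $\Xi\oplus\Phi$. Here $\Xi$ is a quotient of $Rj_\ast(j^\ast F\otimes U)$ for a unipotent local system $U$ in the variable $z_i$, and $\Phi$ is supported on $z_i=0$. The sheaf $\Phi$ is in turn a quotient of $Rj_\ast$ of its pullback to $\{z_i\neq0\}$. All these sheaves are smooth for $\Hscr^I$, so \eqref{eq:h} holds in general.
\end{proof}

\subsection{Proof of Theorem \ref{th:perv}}
\emph{Step 1: an open cover.} If $\lambda$ is a normal with $\lambda(v_I)>0$, then by adaptedness $e^{2\pi\ii\lambda(\xi)}\prod_{i\in I}z_i^{\lambda(v_i)}$ is a regular function on $\PP_I$. Let $\Omega_I\subset\PP_I$ be the open set where all these functions have absolute value $<1$. It contains the orbit $z=0$, so the $\Omega_I$ cover $\PP$. It misses the closures of the hyperplanes outside $\Hscr_I$, so its stratification is the one given by $\Hscr^I$.

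By adaptedness $\Omega_I\cap\Omega_J\subset\Omega_{I\cap J}$ for all $I,J$, and $\Omega_I\cap\Omega_J=\PP_I\cap\Omega_J$ if $I\subset J$. Hence, in order to glue perverse sheaves on the $\Omega_I$, it suffices to give isomorphisms for the pairs $I\subset J$ and to impose the cocycle condition for the chains $I\subset J\subset K$.

Let $I\subset J$. Translation by $\ii\RR v_J$ preserves the strata of $\Hscr^J$ in $V^I_\CC$. Each orbit meets the preimage of $\Omega_I\cap\Omega_J$ in a non-empty interval, which is unbounded above. So a perverse sheaf on $\Omega_I\cap\Omega_J$ which is smooth for $\Hscr^J$ extends uniquely to such a sheaf on $\PP_I$. Taking $I=J$, we see that an object of $\Perv(\PP,\Hscr)$ is the same as a family $F^I\in\Perv_I$ with isomorphisms $F^I\cong F^J$ on $\Omega_I\cap\Omega_J$ satisfying the cocycle condition. Lemma \ref{lem:affine} describes the $F^I$ by diagrams $E^I$. The restriction of $F^J$ to $\PP_I$ has diagram $E^J|_{V^I}$.

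\medskip

\emph{Step 2: the gluing isomorphisms.} Put $v=v_J$. Consider the open set of those $z\in V^I_\CC$ for which the half line $z+\ii\RR_{\ge0}v$ avoids the hyperplanes of $\Hscr_I\setminus\Hscr_J$. Both $F^I$ and $F^J$ are constant along these half lines, so a gluing isomorphism extends uniquely to this set. The set contains $V^{IJ}$ and the half circles $x+\kappa e^{\pi\ii t}v$, $0\le t\le 1$, for $x\in V^I$. We obtain an $L_I$-equivariant isomorphism of diagrams $r:E^I\to E^J$ over $V^{IJ}$. By \eqref{eq:half} it satisfies
\begin{equation}\label{eq:star}
r_{x-\kappa v}\,\phi_{x+\kappa v,\,x-\kappa v}=r_{x+\kappa v}\qquad(x\in V^I).
\end{equation}
Here we use that $x\pm\kappa v$ lie in the same face of $\Hscr^J$.

Conversely let such an $r$ be given. Let $F'$ be the extension of $F^I|_{\Omega_I\cap\Omega_J}$ from Step 1. By what we have just seen, its diagram $E'$ is identified with $E^I$ over $V^{IJ}$. Condition \eqref{eq:star} says that $r:E'\to E^J$ is constant along lines in the direction $v$. Being also locally constant on faces, $r$ is then constant on each face of $\Hscr^J$ in $V^I$. Every incidence of such faces occurs within $V^{IJ}$. So $r$ is an isomorphism $E'\cong E^J|_{V^I}$, and it comes from a unique gluing isomorphism.

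Let $I\subset J\subset K$ and $x\in V^{IK}$. The affine space $x+\ii(\RR v_J+\RR v_K)$ lies in one stratum, and it meets the preimages of the $\Omega$'s in convex sets. So at $x$ all three maps $r_{IJ}$, $r_{JK}$, $r_{IK}$ may be computed by transport along $x+\ii\RR_{\ge0}v_K$. Hence the cocycle condition is equivalent to $r_{JK}r_{IJ}=r_{IK}$ over $V^{IK}$.

\medskip

\emph{Step 3: extension from $V^{IJ}$ to $V^I$.} Write $x'=x-\kappa v$. Maps as in the theorem commute with the $\delta$'s and satisfy (n). So they satisfy
\begin{equation}\label{eq:ext}
r_x=r_{x'}\gamma_{xx'},
\end{equation}
and hence also \eqref{eq:star}. Conversely, given maps over the $V^{IJ}$ as in Step 2, we extend them to $V^I$ by \eqref{eq:ext}. Then (e) and (n) hold, and two properties remain to be checked.

Let $x\le y$. Take $y$ in its face much closer to $x$ than $x'$ is, and put $y'=x'+(y-x)$. Then $x'\le y'$ and both points lie in $V^{IJ}$. Applying \eqref{eq:ext}, \eqref{eq:star} and (t) along $[y,y']$ gives $r_y=r_{y'}\phi_{yy'}$. The hyperplanes through $x'$ are parallel to $v$, so the segment $[y,x']$ passes through the face of $y'$. By (t) again,
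\[
\delta_{yx}r_y=\delta_{y'x'}r_{y'}\phi_{yy'}=r_{x'}\delta_{y'x'}\phi_{yy'}=r_{x'}\phi_{yx'}=r_{x'}\gamma_{xx'}\delta_{yx}=r_x\delta_{yx}.
\]
So $r$ commutes with the $\delta$'s.

Finally let $I\subset J\subset K$, and put $x''=x-\kappa v_J-\kappa'v_K$ with $0<\kappa'\ll\kappa$. By \eqref{eq:ext} and (e), on $E^I_x$ we have $r_{JK}r_{IJ}=r_{JK}r_{IJ}\gamma_{xx''}$. By adaptedness $x''$ lies in the face of $x-\kappa v_K$. Hence $x''\in V^{IK}$ and $r_{IK}=r_{IK}\gamma_{xx''}$. So $r_{JK}r_{IJ}=r_{IK}$ holds on all of $V^I$.\qed

\end{document}
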